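\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stable Exchange of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exchange economies without money, in which each agent owns and may consume several indivisible goods. Unlike in the housing market of Shapley and Scarf, the core of such an economy can be empty, and existence is known only for narrow preference domains. We ask how close to the core one can get when valuations are complement-free.

Our first main result is that a constant factor suffices for submodular and XOS valuations. There is always an allocation from which no coalition can deviate so that every member gains a factor of more than $26$, even after giving up any one good. With a factor of $150$ and four goods, such an allocation can be computed in polynomial time. The algorithm is an ascending auction in which budgets are read off the current prices of the endowments. For subadditive valuations over $m$ goods, both results hold with a factor of $O(\log m)$.

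Our second main result is that a constant loss is necessary. However many goods are discounted, the factor cannot be brought arbitrarily close to $1$, already for three submodular agents. For general monotone valuations no finite factor suffices.
\end{abstract}

\section{Introduction}

The exchange economy is the basic model of trade. Agents bring goods to a market and reallocate them, and the outcome is stable if no group prefers to leave and trade on its own. The stable outcomes form the \emph{core}. For divisible goods and convex preferences the core is nonempty \citep{Scarf67}. For indivisible goods, \citet{SS74} proved the same when every agent owns one good and wants one good. Their theorem underlies applications such as kidney exchange \citep{RSU04}.

Much less is known when agents trade several goods. \citet{Moulin95} asked whether the core remains nonempty when goods come in categories. \citet{KQW01} showed that it need not, even with two categories and preferences that are additive across them. Positive results have since been obtained by restricting preferences, for instance to lexicographic \citep{SAX17} or dichotomous ones \citep{EGL22}. Which stability guarantees hold on broad preference domains has remained open.

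In this work we address this question through approximation. We show that a constant-factor relaxation of the core is nonempty, and can be reached efficiently, for all XOS valuations.

\paragraph{The model in brief.}
There are $n$ agents and $m$ goods. Agent $i$ owns a set $E_i$ of goods and has a monotone valuation $v_i$. An allocation $(A_1,\dots,A_n)$ is in the \emph{$(\alpha,k)$-core} if no coalition can divide its own goods so that every member $i$ obtains value greater than $\alpha\, v_i(A_i)$, even after any $k$ goods are removed from her new bundle. The $(1,0)$-core is the usual weak core. The case $k=1$ parallels envy-freeness up to one good \citep{Budish11}.

\subsection{Our Contribution}

We consider the hierarchy of complement-free valuations of \citet{LLN06}, defined in Section~\ref{sec:prelim}. Our first result covers its two central classes.

\begin{mainresult}[Theorem~\ref{thm:main}]
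For submodular and XOS valuations, the $(26,1)$-core is nonempty, and an allocation in the $(150,4)$-core can be computed in polynomial time. The algorithm uses value queries for submodular valuations, and value, demand and clause queries for XOS valuations.
\end{mainresult}

To our knowledge, no constant-factor guarantee was known for these classes, even without a bound on the running time. Our algorithm does not solve a fixed-point problem. By contrast, the standard routes to the core, through Scarf's lemma or a market equilibrium, lead to PPAD-complete problems \citep{KPRST13,DFHM26}. For subadditive valuations we obtain the same two statements with a factor of $O(\log m)$ (Theorem~\ref{thm:subadditive}).

Our second result shows that the loss cannot be removed by discounting more goods, and that some restriction on complementarities is needed.

\begin{mainresult}[Theorem~\ref{thm:lower}]
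For every $k$, there is an economy with three submodular agents whose $(1.002,k)$-core is empty. For every $k$ and $\alpha$, there is an economy with three monotone agents whose $(\alpha,k)$-core is empty.
\end{mainresult}

Thus, for every fixed $k\ge 1$, the best factor for submodular valuations and the best factor for XOS valuations are constants strictly greater than $1$. Table~\ref{tab:results} collects the bounds.

We have not tried to optimize the constants. We do not settle whether a constant factor is possible for $k=0$ or for subadditive valuations, or whether $k=1$ can be achieved in polynomial time. We also note that singleton coalitions receive the same relaxed guarantee as all others, so our allocations need not be exactly individually rational.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \textbf{Nonempty} & \textbf{Polynomial time} & \textbf{Can be empty}\\
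 & ($k=1$) & ($k=4$) & (every $k$)\\
\hline
Submodular & $26$ & $150$ & $1.002$\\
XOS & $26$ & $150$ & $1.06$\\
Subadditive & $O(\log m)$ & $O(\log m)$ & every $\alpha<\sqrt2$\\
Monotone & -- & -- & every $\alpha$\\
\hline
\end{tabular}
\caption{Our bounds on the factor $\alpha$ for the $(\alpha,k)$-core.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}

Stability can be certified by prices. If no agent can afford a much better bundle with the proceeds of her endowment, then no coalition blocks (Lemma~\ref{lem:certificate}). The difficulty is that prices determine budgets, while budgets determine prices.

The classical way around this is to find a fractional solution by a fixed-point theorem and then round it. \citet{EGL22} identify the rounding step as the obstacle to going beyond the housing market. The following instance, from \citet{CFHLZ26}, shows how much it can lose.

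\begin{example}[Rounding with XOS valuations]\label{ex:rows}
Arrange $\ell^2$ goods in $\ell$ rows of equal length. One agent values a bundle at its largest intersection with a row, divided by $\ell$. Each row has $\ell-1$ further agents, who have value $1$ if they get a good from that row, and $0$ otherwise.

Give the first agent a uniformly random row, and every other agent a uniformly random good from her row. Each good is used once in expectation, and everybody has value $1$. But an allocation in which all values are positive leaves the first agent at most one good per row. Her value is then $1/\ell=\Theta(1/\sqrt n)$.
\end{example}

\paragraph{Constant factor for submodular and XOS.}
We run an auction in which prices only go up. An agent's budget $b$ is essentially one plus the current price of her endowment. She looks for a good bundle among those that cost at most $2b$, and then bids on a small part of it. Her bids total at most $13b/32$. She returns to the auction if she is outbid on almost all of this part, or if her budget has doubled. Old bids are never withdrawn.

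What she bids on depends on the bundle. If it contains five goods that would each satisfy her, the cheapest one costs at most $2b/5$, and she bids on that good. Otherwise, most of the value comes from small goods. She then computes a demand set at scaled prices and trims it to a prescribed value, in such a way that every remaining good still contributes enough to cover its price (Lemma~\ref{lem:trim}). This lets her at least double the price of each of these goods.

The main step is to bound the total price $P$. Offers that have been outbid on almost everything account for at most $P/6$, because bids on small goods double the price each time. The budgets behind an agent's other offers grow geometrically. These offers therefore account for at most $\frac{13}{16}(n+P)$. Since $\frac16+\frac{13}{16}<1$, we get $P=O(n)$, and the auction ends after $O(n\log n)$ offers.

To go from four goods to one, we take fixed targets from Scarf's lemma and run the same auction to meet them. Agents then have no reason to return when their budgets grow. This leaves enough slack for an agent to pay for the cheaper of two goods.

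\paragraph{Impossibility results.}
We embed the cyclic preferences of the roommate problem into a three-agent economy. Each pair of agents has a trade, and any two bundles from different trades share a quarter of their goods. Hence two different trades cannot both be nearly carried out. Since all goods are tiny, discounting $k$ of them makes no difference.

\subsection{Related Work}

\paragraph{Discrete exchange economies.}
The closest work is that of \citet{EGL22}. They apply Scarf's theorem and round its solution exactly for dichotomous preferences. Our existence proof follows the same plan, with an approximate rounding step that works for all XOS valuations. \citet{AS15} study approximate cores with complement-free valuations in a different model, in which utility is transferable.

\paragraph{Rounding fractional allocations.}
For additive valuations, a fractional allocation can be rounded at the cost of one good per agent \citep{BD05}. If no good is discounted, the configuration LP has a gap of $\Omega(\sqrt n)$ \citep{BS06}, and \citet{CFHLZ26} match this bound for subadditive valuations. Together with Scarf's lemma, their result yields the $(O(\sqrt n),0)$-core. The hypergraph matching theorem of \citet{BGR21}, which corresponds to XOS valuations with small goods, loses a doubly logarithmic factor. All of these methods need a fractional solution to start from, which our polynomial-time algorithm does not.

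\paragraph{Approximate cores for public goods.}
Relaxing the core by a factor and by one item is standard for public goods \citep{FMS18}. Constant factors are known for submodular utilities \citep{MSWW22} and, in committee selection, for XOS utilities \citep{MMS23}. These proofs optimize a form of Nash welfare, using the fact that entitlements are fixed in advance. The same holds for the approximate Fisher market equilibria of \citet{GTV25}. In an exchange economy, an agent's entitlement depends on what the others want from her.

\paragraph{Auctions and demand queries.}
Ascending auctions compute equilibria under substitutes conditions \citep{KC82}, including in linear exchange markets \citep{GK06}. Bidding according to an XOS clause goes back to \citet{DNS10}. The step of computing a demand set at auxiliary prices, and then shrinking it to a target value while each element continues to cover its price, is from the work of \citet{DEFK23} on contracts. We use a version with clauses in place of marginals, because we also need the total weight to be large. Our rule of returning when the budget doubles is the doubling strategy for online bidding \citep{CKNY08}.

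\subsection{Organization}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:positive} proves the positive results, and Section~\ref{sec:lower} the impossibility results. The value-query implementation for submodular valuations is in Appendix~\ref{app:submodular}. Subadditive valuations are treated in Appendix~\ref{app:subadditive}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Exchange economies.}
An economy consists of agents $N=\{1,\dots,n\}$, a set $M$ of $m\ge2$ goods, and endowments $E_1,\dots,E_n$ that partition $M$. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint bundles. For a vector $p\in\mathbb R^M$ we write $p(S)=\sum_{x\in S}p_x$.

\paragraph{Deviations and the core.}
A \emph{deviation} is a nonempty coalition $C\subseteq N$ together with disjoint bundles $T_i\subseteq\bigcup_{j\in C}E_j$, one for each $i\in C$. The value of a bundle up to $k$ goods is
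\[
v_i^{-k}(T)=\min\{v_i(T\setminus K): K\subseteq T,\ |K|\le k\}.
\]

\begin{definition}
Let $\alpha\ge1$ and let $k\ge0$ be an integer. A deviation \emph{$(\alpha,k)$-blocks} an allocation $A$ if $v_i^{-k}(T_i)>\alpha\,v_i(A_i)$ for all $i\in C$. The \emph{$(\alpha,k)$-core} is the set of allocations that no deviation $(\alpha,k)$-blocks.
\end{definition}

By monotonicity, handing out unallocated goods in any way keeps an allocation in the $(\alpha,k)$-core.

\paragraph{Classes of valuations.}
We write $v(x\mid S)=v(S\cup\{x\})-v(S)$.
\begin{itemize}
\item $v$ is \emph{submodular} if $v(x\mid S)\ge v(x\mid S')$ whenever $S\subseteq S'$ and $x\notin S'$.
\item $v$ is \emph{XOS} if it is a pointwise maximum of nonnegative additive functions. Then every set $D$ has a \emph{clause}: a vector $a\ge0$ with $a(D)=v(D)$ and $a(S)\le v(S)$ for all $S$.
\item $v$ is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$.
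\end{itemize}
Each class is contained in the next \citep{LLN06}.

\paragraph{Access to valuations.}
A \emph{value query} returns $v(S)$. A \emph{demand query} at prices $p\ge0$ returns a set maximizing $v(S)-p(S)$. A \emph{clause query}, also called an XOS query, returns a clause of a given set. All numbers returned are rationals of polynomial length. If an XOS valuation is given as a list of additive functions, all three queries take polynomial time.

\paragraph{Scarf's lemma.}
The existence result for $k=1$ uses Scarf's lemma in its form for hypergraphs. The algorithm does not use it.

\begin{theorem}[\citealp{Scarf67,AF03}]\label{thm:scarf}
Consider a finite hypergraph on $N$, with nonempty and possibly parallel edges. Suppose each $i\in N$ has a linear order $\succeq_i$ on the edges containing $i$. Then there are weights $\delta_e\ge0$ such that $\sum_{e\ni i}\delta_e\le1$ for all $i$, and every edge $e$ contains some $i$ with $\sum_{f\ni i:\,f\succeq_i e}\delta_f=1$.
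\end{theorem}

\section{Constant Factor for Submodular and XOS}\label{sec:positive}

This section proves our positive results.

\begin{theorem}\label{thm:main}
In every economy with XOS valuations, the following hold.
\begin{enumerate}
\item An allocation in the $(150,4)$-core can be computed in polynomial time with value, demand and clause queries. If the valuations are submodular, value queries suffice.
\item The $(26,1)$-core is nonempty.
\end{enumerate}
\end{theorem}

We first develop the auction with two parameters, $\beta\in(0,1)$ and an integer $r\ge3$. The two parts of the theorem then use different values for them.

\subsection{Certifying Stability by Prices}

Our first lemma replaces the condition on coalitions by a condition on single agents. It does not require the market to clear, or agents to be able to afford their own bundles.

\begin{lemma}\label{lem:certificate}
Let $A$ be an allocation and let $p\ge0$. Suppose that $v_i^{-k}(T)\le\alpha\,v_i(A_i)$ for every agent $i$ and every bundle $T$ with $p(T)\le p(E_i)$. Then $A$ is in the $(\alpha,k)$-core.
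\end{lemma}

\begin{proof}
Every deviation satisfies $\sum_{i\in C}p(T_i)\le\sum_{i\in C}p(E_i)$. Hence some member has $p(T_i)\le p(E_i)$, and for this member $v_i^{-k}(T_i)\le\alpha\,v_i(A_i)$.
\end{proof}

\subsection{Trimming a Demand Set}

Fix a valuation $v$ and a \emph{level} $u>0$. A good $x$ is \emph{$u$-large} if $v(\{x\})\ge u$, and \emph{$u$-small} otherwise. When an agent bids on small goods, she bids on a set of the following kind.

\begin{definition}
Given prices $p\ge0$ and $\lambda>0$, a \emph{$(u,\lambda)$-basket} is a set $B$ with weights $(a_x)_{x\in B}$ such that
\begin{align}
a_x&\ge\lambda p_x &&\text{for all }x\in B,\label{eq:cover}\\
a(S)&\le v(S) &&\text{for all }S\subseteq B,\label{eq:support}\\
ru\le a(B)&\le(r+1)u.\label{eq:size}
\end{align}
\end{definition}

Condition~\eqref{eq:cover} allows the agent to outbid the current prices. Condition~\eqref{eq:support} guarantees value for whatever part of the basket she keeps. Condition~\eqref{eq:size} limits her spending, while ensuring that she can afford to lose most of the basket.

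\begin{lemma}\label{lem:trim}
For XOS $v$, there is a polynomial-time procedure that, given $p,u,\lambda$, either returns a $(u,\lambda)$-basket or fails. It does not fail if some set $T$ of $u$-small goods satisfies
\[
v(T)-\lambda p(T)\ge ru.
\]
\end{lemma}

\begin{proof}
Make a demand query with price $\lambda p_x$ on each $u$-small good and price $v(M)+1$ on each $u$-large good. The answer $D$ consists of $u$-small goods. The procedure fails if $v(D)<ru$. If a set $T$ as in the statement exists, this does not happen, because
\[
v(D)\ge v(D)-\lambda p(D)\ge v(T)-\lambda p(T)\ge ru.
\]

Suppose $v(D)\ge ru$, and let $a$ be a clause of $D$. Removing a good $x$ from $D$ does not increase the profit. Therefore
\[
a_x=a(D)-a(D\setminus\{x\})\ge v(D)-v(D\setminus\{x\})\ge\lambda p_x .
\]
So every subset of $D$ satisfies \eqref{eq:cover} and \eqref{eq:support}. Form $B$ by adding goods of $D$ one at a time until $a(B)\ge ru$. Each good has weight $a_x\le v(\{x\})<u$, which gives \eqref{eq:size}.
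\end{proof}

Appendix~\ref{app:submodular} proves the same lemma for submodular $v$ with value queries alone.

\subsection{Bounding the Prices in an Ascending Auction}

The auction starts from $p=0$ and consists of a sequence of \emph{offers}. An offer is made by an agent $i$, and has a \emph{budget} $b\ge1$, a \emph{level} $u$, and bids $q_x$ on some goods. The price of each of these goods is then set to $q_x$. There are three kinds of offers.
\begin{itemize}
\item A \emph{single offer} bids $q_x=\beta b$ on one good $x$, which is $u$-large for $v_i$ and has $p_x<\beta b$.
\item A \emph{basket offer} takes a $(u,\lambda)$-basket $(B,a)$ for $v_i$ at the current prices, where
\begin{equation}\label{eq:lambda}
\lambda=\frac{2(r+1)u}{\beta b},
\end{equation}
and bids $q_x=2a_x/\lambda$ on each $x\in B$.
\item An \emph{empty offer} has level $0$ and no bids.
\end{itemize}

By \eqref{eq:cover}, each bid of a basket offer is at least twice the previous price. In particular, prices never decrease. By \eqref{eq:size}, the bids of a basket offer total between $\frac{r}{r+1}\beta b$ and $\beta b$. So a basket offer raises $p(M)$ by at least
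\begin{equation}\label{eq:progress}
\frac{r}{2(r+1)}\,\beta b.
\end{equation}

An offer \emph{holds} a good if it is the most recent offer to have bid on it. A single offer is \emph{standing} as long as it holds its good. A basket offer is standing as long as the goods it holds have weight at least $u$. An empty offer is always standing. An offer that is not standing is \emph{beaten}.

The set of goods held by an offer can only shrink, so a beaten offer stays beaten. By \eqref{eq:support}, the goods held by a standing offer of level $u$ are worth at least $u$ to its agent.

The next lemma is the central step. Any number of offers may be beaten, and their bids continue to determine prices. Nevertheless, the total price is controlled by the standing offers alone.

\begin{lemma}\label{lem:money}
After any sequence of offers,
\[
\Bigl(1-\frac2r\Bigr)\,p(M)\le\beta\sum_{\text{standing offers }o}b_o ,
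\]
where $b_o$ is the budget of offer $o$.
\end{lemma}

\begin{proof}
A good that has never received a bid has price $0$. Every other good is priced at the bid of the offer that holds it. So $p(M)$ is the sum, over all offers, of their bids on the goods they hold.

A standing offer $o$ contributes at most $\beta b_o$. A beaten single offer contributes nothing. A beaten basket offer holds weight less than $u\le a(B)/r$. Its bids are proportional to its weights, so it contributes at most a $1/r$ fraction of all the bids that it made.

Now fix a good $x$, and list in order the bids that basket offers have made on it. Each is at least twice the one before, and the last is at most $p_x$. They therefore sum to at most $2p_x$. It follows that the beaten basket offers together contribute at most $\frac2r\,p(M)$.
\end{proof}

\subsection{Computing a Stable Allocation}

For the first part of Theorem~\ref{thm:main} we set
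\[
r=12,\qquad \beta=\frac{13}{32},\qquad\text{so that \eqref{eq:lambda} gives}\qquad\lambda=\frac{64u}{b}.
\]
Agent $i$ chooses her level from the set
\[
U_i=\Bigl\{\tfrac{1}{140}\bigl(\tfrac{15}{14}\bigr)^{j}v_i(\{x\})\ :\ v_i(\{x\})>0,\ j\in\mathbb Z,\ 1\le\bigl(\tfrac{15}{14}\bigr)^{j}\le m\Bigr\},
\]
which has $O(m\log m)$ elements. We call agent $i$ \emph{active} if one of the following holds: she has made no offer; her latest offer is beaten; or $p(E_i)\ge2b$, where $b$ is the budget of her latest offer. Algorithm~\ref{alg:auction} lets active agents make offers until none is left.

\begin{algorithm}[t]
\caption{Ascending auction for an exchange economy}\label{alg:auction}
\KwData{Valuations $v_i$ and endowments $E_i$}
\KwResult{An allocation $A$}
$p\leftarrow0$\;
\While{some agent $i$ is active}{
  $b\leftarrow1+\lfloor p(E_i)\rfloor$\;
  \For{$u\in U_i$ in decreasing order, until an offer has been made}{
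    \uIf{some good $x$ that is $u$-large for $v_i$ has $p_x\le2b/5$}{
      $i$ makes a single offer on $x$ with budget $b$ and level $u$\;
    }
    \ElseIf{Lemma~\ref{lem:trim} returns a $(u,64u/b)$-basket for $v_i$}{
      $i$ makes the corresponding basket offer with budget $b$ and level $u$\;
    }
  }
  If no offer was made, $i$ makes an empty offer with budget $b$\;
}
\Return{$A$, where $A_i$ is the set of goods held by the latest offer of $i$}
\end{algorithm}

We first show that an offer competes with every bundle that costs up to twice its budget.

\begin{lemma}\label{lem:level}
Suppose that agent $i$ makes an offer with budget $b$ and level $u^\star$ in Algorithm~\ref{alg:auction}, and let $p$ be the prices just before. Then $v_i^{-4}(T)\le150\,u^\star$ for every $T$ with $p(T)\le2b$.
\end{lemma}

\begin{proof}
Let $\nu=v_i^{-4}(T)$. We may assume $\nu>0$, so $|T|\ge5$. Let $s$ be the fifth largest of the values $v_i(\{x\})$ for $x\in T$. Removing any four goods leaves a good of value at least $s$. By subadditivity, removing the four most valuable goods leaves a bundle of value at most $ms$. Hence $s\le\nu\le ms$, and some $u\in U_i$ satisfies
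\[
140u\le\nu<150u.
\]

It suffices to show that an offer is made if the inner loop reaches level $u$, since then $u^\star\ge u$. If $T$ contains at least five $u$-large goods, the cheapest of them costs at most $2b/5$, and a single offer is made.

Otherwise, let $T'$ be the set of $u$-small goods in $T$. It is obtained from $T$ by removing at most four goods, so $v_i(T')\ge\nu\ge140u$. Therefore
\[
v_i(T')-\lambda p(T')\ge140u-\frac{64u}{b}\cdot2b=12u=ru,
\]
and the procedure of Lemma~\ref{lem:trim} does not fail.
\end{proof}

Next we show that the feedback from prices to budgets dies out.

\begin{lemma}\label{lem:terminate}
Throughout Algorithm~\ref{alg:auction} we have $p(M)\le39n$. The algorithm makes $O(n\log n)$ offers.
\end{lemma}

\begin{proof}
Fix a point in the execution and an agent $i$. Let $b_1,\dots,b_t$ be the budgets of her offers that are standing at this point, in the order in which they were made.

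Consider the $j$th of these offers, for $j<t$. It has been standing ever since it was made. So when $i$ next became active, the reason was that $p(E_i)\ge2b_j$. Prices never decrease, and hence $b_{j+1}\ge2b_j$. This gives
\[
b_1+\dots+b_t\le2b_t\le2\bigl(1+p(E_i)\bigr).
\]
The endowments partition $M$, so Lemma~\ref{lem:money} yields
\[
\frac56\,p(M)\le\frac{13}{16}\bigl(n+p(M)\bigr),
\]
that is, $p(M)\le39n$.

A single offer raises $p(M)$ by at least $(\frac{13}{32}-\frac25)b\ge\frac1{160}$. By \eqref{eq:progress}, a basket offer raises it by at least $\frac3{16}$. So there are $O(n)$ nonempty offers. Empty offers are always standing, so the budgets of an agent's empty offers at least double each time. All budgets are at most $39n+1$, which leaves room for $O(\log n)$ empty offers per agent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By Lemma~\ref{lem:terminate}, the algorithm makes polynomially many offers, and each takes polynomial time by Lemma~\ref{lem:trim}. Budgets are integers of size $O(n)$, and every bid has the form $13b/32$ or $b\,a_x/(32u)$. So all numbers have polynomial length.

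Each good is held by at most one offer, so the output $A$ is an allocation. Let $p$ be the final prices. Fix an agent $i$, and let $b$ and $u^\star$ be the budget and level of her latest offer. Since she is not active, this offer is standing and $p(E_i)<2b$. In particular, $v_i(A_i)\ge u^\star$.

Let $T$ be a bundle with $p(T)\le p(E_i)$. Prices never decrease, so $T$ cost less than $2b$ when the offer was made. By Lemma~\ref{lem:level},
\[
v_i^{-4}(T)\le150\,u^\star\le150\,v_i(A_i).
\]
Lemma~\ref{lem:certificate} now shows that $A$ is in the $(150,4)$-core. For submodular valuations, we use the procedure of Appendix~\ref{app:submodular} in place of Lemma~\ref{lem:trim}.
\end{proof}

\subsection{From Four Goods to One}

Algorithm~\ref{alg:auction} loses a factor of two because agents look ahead to a budget of $2b$. It loses another factor of two because their old offers keep standing. Both losses disappear if the agents' levels are fixed in advance. Scarf's lemma provides such levels.

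\begin{lemma}\label{lem:targets}
In every economy there are targets $\tau_i\ge0$, and a distribution $\mathcal D_i$ over bundles for each agent with $\tau_i>0$, such that:
\begin{enumerate}
\item[(a)] every deviation has a member $i$ with $v_i^{-1}(T_i)\le\tau_i$;
\item[(b)] every $T$ in the support of $\mathcal D_i$ has $v_i^{-1}(T)\ge\tau_i$;
\item[(c)] the marginals $z_{i,x}=\Pr_{T\sim\mathcal D_i}[x\in T]$ satisfy $\sum_{i:\tau_i>0}z_{i,x}\le1$ for every good $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a hypergraph with one edge for each deviation, consisting of the members of its coalition. Write $T_i^e$ for the bundle of member $i$ in edge $e$. Agent $i$ ranks her edges by $v_i^{-1}(T_i^e)$, breaking ties arbitrarily. Let $\delta$ be given by Theorem~\ref{thm:scarf}.

If $\sum_{e\ni i}\delta_e<1$, set $\tau_i=0$. Otherwise, let $\mathcal D_i$ choose $T_i^e$ with probability $\delta_e$, and let $\tau_i$ be the minimum of $v_i^{-1}$ over the support of $\mathcal D_i$. This gives (b).

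Every edge $e$ has a member $i$ who places total weight $1$ on edges that she ranks at least as high as $e$. For this member, $\tau_i\ge v_i^{-1}(T_i^e)$, which is (a).

Finally, a deviation uses a good $x$ at most once, and only if its coalition contains the owner of $x$. The edges containing that owner have total weight at most $1$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Take targets and distributions from Lemma~\ref{lem:targets}. By (a), it is enough to find an allocation with $v_i(A_i)\ge\tau_i/26$ for all $i$. Agents with $\tau_i=0$ can be ignored. For the others we run the auction with
\[
r=5,\qquad\beta=\frac47,\qquad\text{so that \eqref{eq:lambda} gives}\qquad\lambda=\frac{21u}{b}.
\]
As long as some agent $i$ has no standing offer, she makes an offer with
\[
u=\frac{\tau_i}{26}\qquad\text{and}\qquad b=1+\sum_{x\in M}z_{i,x}\,p_x .
\]

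We check that she can do so. The expected price of a bundle drawn from $\mathcal D_i$ is $b-1$. So some $T$ in its support has $p(T)\le b$, and by (b) it has $v_i^{-1}(T)\ge26u$. If $T$ contains two $u$-large goods, the cheaper one costs at most $b/2<\beta b$, and she makes a single offer on it. Otherwise, the set $T'$ of $u$-small goods in $T$ satisfies
\[
v_i(T')-\lambda p(T')\ge26u-21u=ru,
\]
and Lemma~\ref{lem:trim} gives her a basket offer.

At any time each agent has at most one standing offer. Prices never decrease, so its budget is at most $1+\sum_xz_{i,x}p_x$ at the current prices. By (c) and Lemma~\ref{lem:money},
\[
\frac35\,p(M)\le\frac47\bigl(n+p(M)\bigr),
\]
that is, $p(M)\le20n$. A single offer raises $p(M)$ by at least $\frac1{14}$, and by \eqref{eq:progress} a basket offer raises it by at least $\frac5{21}$.

The auction therefore ends, and at that point every agent with $\tau_i>0$ has a standing offer. The goods held by these offers form the required allocation.
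\end{proof}

\section{Impossibility Results}\label{sec:lower}

We now show that discounting goods, however many, does not restore exact stability.

\begin{theorem}\label{thm:lower}
For every integer $k\ge0$, there is a three-agent economy with an empty $(\alpha,k)$-core in each of the following cases:
\begin{enumerate}
\item submodular valuations and $\alpha=1.002$;
\item XOS valuations and $\alpha=1.06$;
\item subadditive valuations and any $1\le\alpha<\sqrt2$;
\item monotone valuations and any $\alpha\ge1$.
\end{enumerate}
\end{theorem}

All four cases use the same goods and endowments. We describe these first, and then choose the valuations.

\subsection{Three Overlapping Trades}

The agents are the elements of $\mathbb Z_3$. Let $q=10^4(k+1)$. The goods are the tuples $(i,s,t,j)$ with $i\in\mathbb Z_3$, $s,t\in\{0,1\}$ and $j\in\{1,\dots,q\}$. Agent $i$ owns the goods whose first coordinate is $i$. With $*$ standing for an arbitrary entry, define
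\[
H_i=\{(i,0,*,*)\}\cup\{(i+1,*,0,*)\},\qquad
L_{i+1}=\{(i,1,*,*)\}\cup\{(i+1,*,1,*)\}.
\]
These two sets have $4q$ goods each, and they partition $E_i\cup E_{i+1}$. \emph{Trade $i$} is the deviation that gives $H_i$ to agent $i$ and $L_{i+1}$ to agent $i+1$.

Trades $i$ and $i+1$ have only the goods of $E_{i+1}$ in common. The first splits these goods by the coordinate $t$, and the second by $s$. Hence any two sets from different trades share exactly $q$ goods.

Let $h_i(S)=|S\cap H_i|/(4q)$ and $l_i(S)=|S\cap L_i|/(4q)$.

\begin{lemma}\label{lem:cycle}
For every allocation $A$ there is an $i\in\mathbb Z_3$ such that
\[
h_i(A_i)\le\tfrac78,\qquad h_{i+1}(A_{i+1})\le\tfrac78,\qquad l_{i+1}(A_{i+1})\le\tfrac78.
\]
\end{lemma}

\begin{proof}
Say that an agent \emph{occupies} one of the six sets if she receives more than $7/8$ of it. Two different agents cannot occupy sets from different trades. Otherwise they would together receive more than $7q$ goods from a union of size $7q$.

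Suppose the lemma is false. Then for every $i$, agent $i$ occupies $H_i$, or agent $i+1$ occupies $H_{i+1}$ or $L_{i+1}$.

If no agent $i$ occupies $H_i$, then every agent $i$ occupies $L_i$. These sets come from different trades, which is a contradiction. So some agent $i$ occupies $H_i$. Applying the assumption to $i+1$ shows that agent $i+1$ occupies $H_{i+1}$, or agent $i+2$ occupies $H_{i+2}$ or $L_{i+2}$. None of these three sets belongs to trade $i$, which is again a contradiction.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case we fix an allocation $A$, take $i$ from Lemma~\ref{lem:cycle}, and show that trade $i$ blocks.

\smallskip\noindent\textbf{Case 1: Submodular.}
For each agent $j$ let
\[
v_j=1-(1-h_j)\bigl(1-\tfrac{59}{60}\,l_j\bigr)=\tfrac1{60}\,h_j+\tfrac{59}{60}\bigl(1-(1-h_j)(1-l_j)\bigr).
\]
The quantity $1-(1-h_j(S))(1-l_j(S))$ is the probability that $S$ contains at least one of two independent uniform goods, one from $H_j$ and one from $L_j$. This is a coverage function, so $v_j$ is monotone and submodular.

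Each good has value at most $1/(2q)$. So removing $k$ goods from a bundle costs less than $\varepsilon=1/20000$. We have $v_i(H_i)=1$, and since $h_{i+1}(L_{i+1})=1/4$, we have $v_{i+1}(L_{i+1})=79/80$. On the other hand, Lemma~\ref{lem:cycle} gives
\[
v_i(A_i)\le1-\tfrac18\cdot\tfrac1{60}=\tfrac{479}{480},\qquad v_{i+1}(A_{i+1})\le1-\tfrac18\cdot\tfrac18=\tfrac{63}{64}.
\]
Trade $i$ blocks, because $1-\varepsilon>1.002\cdot\frac{479}{480}$ and $\frac{79}{80}-\varepsilon>1.002\cdot\frac{63}{64}$.

\smallskip\noindent\textbf{Case 2: XOS.}
Let $v_j=\max\{h_j,\ l_j/1.07\}$. Again, removing $k$ goods costs less than $\varepsilon$. Lemma~\ref{lem:cycle} gives $v_i(A_i)\le1/1.07$ and $v_{i+1}(A_{i+1})\le7/8$. Trade $i$ blocks, because $1-\varepsilon>1.06/1.07$ and $1/1.07-\varepsilon>1.06\cdot\frac78$.

\smallskip\noindent\textbf{Cases 3 and 4: Subadditive and monotone.}
For $\theta>1$, let $v_j(\emptyset)=0$, and for nonempty $S$ let
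\[
v_j(S)=\begin{cases}
\theta^2 & \text{if }h_j(S)>7/8,\\
\theta & \text{if }h_j(S)\le7/8\text{ and }l_j(S)>7/8,\\
1 & \text{otherwise.}
\end{cases}
\]
This valuation is monotone. Since $k/(4q)<1/8$, we have $v_i^{-k}(H_i)=\theta^2$ and $v_{i+1}^{-k}(L_{i+1})=\theta$. Lemma~\ref{lem:cycle} gives $v_i(A_i)\le\theta$ and $v_{i+1}(A_{i+1})\le1$. So trade $i$ blocks whenever $\alpha<\theta$, which proves Case 4.

For $\theta=\sqrt2$, all nonempty bundles have values in $[1,2]$, so $v_j$ is subadditive. This proves Case 3.
\end{proof}

\appendix

\section{Submodular Valuations with Value Queries}\label{app:submodular}

Demand and clause queries enter Algorithm~\ref{alg:auction} only through Lemma~\ref{lem:trim}. For submodular valuations, a greedy procedure can replace them.

\begin{lemma}
For submodular $v$, Lemma~\ref{lem:trim} holds with a procedure that makes only value queries.
\end{lemma}

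\begin{proof}
Start with $B=\emptyset$. As long as $v(B)<ru$ and some $u$-small good $x\notin B$ has $v(x\mid B)>\lambda p_x$, set $a_x=v(x\mid B)$ and add $x$ to $B$. The procedure fails if it stops with $v(B)<ru$.

In case of failure, every set $T$ of $u$-small goods satisfies
\[
v(T)\le v(B)+\sum_{x\in T\setminus B}v(x\mid B)<ru+\lambda p(T).
\]
So no set as in Lemma~\ref{lem:trim} exists.

Otherwise, \eqref{eq:cover} holds by construction. We have $a(B)=v(B)$, and each step adds less than $u$, which gives \eqref{eq:size}. For \eqref{eq:support}, take $S\subseteq B$ and list its goods in the order in which they were added. By submodularity, each $a_x$ is at most the marginal value of $x$ with respect to its predecessors in $S$. These marginals sum to $v(S)$.
\end{proof}

\section{Subadditive Valuations}\label{app:subadditive}

Let $J=\lceil\log_2m\rceil$.

\begin{theorem}\label{thm:subadditive}
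For subadditive valuations, the $(5J+22,1)$-core is nonempty. An allocation in the $(O(\log m),4)$-core can be computed in polynomial time with value and demand queries.
\end{theorem}

Subadditive valuations need not have clauses. We obtain the weights of a basket from a geometric sequence of demand queries, following \citet{Dob07} and \citet{BBM08}.

\begin{lemma}\label{lem:trimsub}
For subadditive $v$, there is a polynomial-time procedure with value and demand queries that either returns a $(u,\lambda)$-basket or fails. It does not fail if some set $T$ of $u$-small goods satisfies $v(T)-\lambda p(T)\ge(rJ+1)u$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $\pi(t)$ be the maximum of $v(S)-\lambda p(S)-t|S|$ over sets $S$ of $u$-small goods. Let $t_j=2^{-j}u$ for $j=0,\dots,J$. For $j\ge1$, let $D_j$ attain $\pi(t_j)$; it can be found with one demand query. The procedure fails if $t_j|D_j|<ru$ for all $j\ge1$.

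Suppose that $T$ is as in the statement. Since $t_J|T|\le u$, we have $\pi(t_J)\ge rJu$. By subadditivity, $\pi(t_0)=0$. Since $t_{j-1}-t_j=t_j$, we also have $\pi(t_{j-1})\ge\pi(t_j)-t_j|D_j|$. Summing over $j$ gives
\[
\sum_{j=1}^Jt_j|D_j|\ge\pi(t_J)-\pi(t_0)\ge rJu,
\]
so the procedure does not fail.

Now take $j$ with $t_j|D_j|\ge ru$, and set $a_x=\lambda p_x+t_j$ for $x\in D_j$. Then \eqref{eq:cover} holds and $a(D_j)\ge ru$. For $S\subseteq D_j$, subadditivity and the optimality of $D_j$ give
\[
v(S)\ge v(D_j)-v(D_j\setminus S)\ge a(S),
\]
which is \eqref{eq:support}. In particular, $a_x<u$ for all $x\in D_j$. Adding goods of $D_j$ one at a time until their weight reaches $ru$ therefore yields a basket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
Apart from Lemma~\ref{lem:trim}, Section~\ref{sec:positive} uses only that valuations are monotone and subadditive. We substitute Lemma~\ref{lem:trimsub}, which requires a profit of $(rJ+1)u$ in place of $ru$.

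In the existence proof, the constant $26=21+r$ becomes $21+(5J+1)$. In the algorithm, the constant $140=128+r$, which appears in $U_i$ and in Lemma~\ref{lem:level}, becomes $128+(12J+1)$. The factor $150$ accordingly becomes $\frac{15}{14}(12J+129)$.

Lemmas~\ref{lem:money} and~\ref{lem:terminate} are unchanged. The bids of a basket offer now have the form $2p_x+2^{-j}b/32$, so all prices are multiples of $2^{-J}/32$ and have polynomial length.
\end{proof}

\end{document}
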